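\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Disjointness on the space of probability measures]{Minimal points and disjointness on the space of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the system induced on the space of probability measures is disjoint from all minimal systems. This is shown to hold for a class containing the almost HY-systems of Li, Yan and Ye and every system, minimal or not, which has a $K$-measure with full support. The $K$-property cannot be relaxed to mixing. Moreover, every non-atomic ergodic system has a strictly ergodic weakly mixing model for which the disjointness holds.
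\end{abstract}

\maketitle

\section{Introduction}

In this paper a {\it topological dynamical system} (t.d.s.) $(X,T)$ consists of a compact metric space $X$ and a homeomorphism $T$ of $X$. Pushing measures forward gives a t.d.s. $(M(X),T_M)$ on the space of Borel probability measures with the weak$^*$-topology. Its study goes back to Bauer and Sigmund \cite{BS75}.

\medskip

Li, Yan and Ye \cite{LYY15} proved that $(M(X),T_M)$ is a $P$-system exactly when $(X,T)$ is an almost HY-system, and that this can happen for a minimal $(X,T)$. Their example is a weakly mixing strictly ergodic model of the adding machine. By a theorem of Furstenberg \cite{Fur67} its induced system is disjoint from all minimal systems, although $(X,T)$ is not. They also described the induced $E$-systems, but not the induced $M$-systems. Proximal examples were later given by Lian, Shao and Ye \cite{LSY17}.

\medskip

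The systems disjoint from all minimal systems are now much better understood, see \cite{HY05, DSY12, Opr19, HSY20, HSXY}. In particular, Huang, Shao and Ye \cite{HSY20} showed that a transitive system has this property if and only if its hyperspace does, and that then all its Cartesian powers have it, hence so does $M(X)$ by \cite[Theorem 5.2]{LYY15}. Thus there are two known sources of disjointness for $M(X)$: it is inherited from $X$, or it comes from periodic measures. Neither applies, for example, to a strictly ergodic model of a Bernoulli shift.

\medskip

We show that entropy is a third source. We introduce {\it almost $K$-systems} (Definition \ref{de:K}). They include all almost HY-systems, all systems having a $K$-measure with full support, and more generally all weakly mixing systems having an ergodic measure with full support whose Pinsker factor has discrete spectrum. Our main result (Theorem \ref{thm:main}) is that
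\begin{quote}
{\it if $(X,T)$ is an almost $K$-system, then $(M(X),T_M)$ is an $M$-system and is disjoint from all minimal systems.}
\end{quote}
Here $X$ may be minimal, or may have just one minimal point, and $M(X)$ need not be a $P$-system (Corollary \ref{cor:K}). A mixing measure with full support is not enough, even for $M(X)$ to be an $M$-system (Theorem \ref{thm:mixing}). The table shows how these results fit with those of \cite{LYY15}, which are the first and the last line.

\begin{table}[!h]
\caption{Properties of $X$ and of $M(X)$}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$(X,T)$ & & $(M(X),T_M)$\\
\hline
almost HY-system & $\Longleftrightarrow$ & $P$-system\\
almost $K$-system & $\Longrightarrow$ & w.m., disjoint from all minimal systems\\
w.m., condition of Proposition \ref{prop:crit}(1) & $\Longleftrightarrow$ & $M$-system\\
w.m. $E$-system & $\Longleftrightarrow$ & $E$-system\\
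\hline
\end{tabular}
\end{center}
\end{table}

Entropy shows that a random pattern can be followed by a measure on $X$ in {\it most} windows of time. For disjointness one needs {\it every} window, since a minimal system may hide a given word in the few bad ones. We pass from the first statement to the second with a Borsuk--Ulam type theorem, which gives a pattern whose errors are the same in all windows.

\medskip

We also treat strictly ergodic systems with other Pinsker factors. The induced system is disjoint from all minimal systems for weakly mixing systems with the joining primeness property, such as Chac\'on's (Theorem \ref{thm:JP}), and for a suitable weakly mixing model of {\it any} non-atomic ergodic system (Theorem \ref{thm:model}). We have not been able to decide whether every induced $M$-system is disjoint from all minimal systems (Question \ref{ques}).

\section{Preliminary}

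\subsection{Basic definitions and notations}
Intervals of times or indices are intervals of $\Z$, and $t_+=\max\{t,0\}$. A subset of $\Z$ is {\it thick} if it contains arbitrarily long intervals, and {\it syndetic} if its complement is not thick. Put
$$N(x,U)=\{n\in\Z: T^nx\in U\},\qquad N(U,V)=\{n\in\Z: U\cap T^{-n}V\ne\emptyset\}.$$
A t.d.s. is {\it transitive} if $N(U,V)\neq\emptyset$ for all non-empty open $U,V$, and {\it weakly mixing} if its Cartesian square is transitive. In the latter case all its Cartesian powers are weakly mixing and the sets $N(U,V)$ are thick \cite{Fur67}. A transitive system is a {\it $P$-system}, an {\it $M$-system} or an {\it $E$-system} if it has, respectively, dense periodic points, dense minimal points, or an invariant measure with full support. {\it Strictly ergodic} means minimal and uniquely ergodic.

Two t.d.s. $(X,T)$ and $(Y,S)$ are {\it disjoint}, written $X\perp Y$, if $X\times Y$ is the only closed invariant subset of $X\times Y$ projecting onto both $X$ and $Y$. Disjointness passes to factors. We write $T\mu$ for $T_M\mu$, and use the following results.
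\begin{itemize}
\item $M(X)$ is transitive iff it is weakly mixing iff $X$ is weakly mixing; and $M(X)$ is an $E$-system iff $X$ is a weakly mixing $E$-system \cite[Theorems 4.3 and 4.4]{LYY15}.
\item A system disjoint from all minimal systems has dense minimal points \cite[Theorem 4.3]{HY05}.
\item If a system has countably many minimal subsets with dense union and is disjoint from each of them, then it is disjoint from all minimal systems \cite[Theorem A]{HSXY}.
\end{itemize}

By \cite[Definition 4.7 and Theorem 4.10]{LYY15}, $(X,T)$ is an {\it almost HY-system} if and only if it is weakly mixing and, for every non-empty open $U$ and $\ep>0$, some measure $\mu$ which is invariant and ergodic for some $T^k$, $k\in\N$, satisfies $\mu(U)>1-\ep$.

\subsection{Pinsker and Kronecker factors}
We refer to \cite{Gla03} for ergodic theory. Let $m$ be an ergodic measure of $(X,T)$. Its {\it Pinsker algebra} $\Pi$ is the largest invariant $\sigma$-algebra with zero entropy, and $m$ is a {\it $K$-measure} if $\Pi$ is trivial. Its {\it Kronecker algebra} $\mathcal K\subset\Pi$ is generated by the eigenfunctions. It is given by a measure preserving map $\pi:(X,m)\to(Z,\lambda)$ with $\pi(Tx)=\pi(x)+\alpha$, where $Z$ is a compact metrizable abelian group, $\lambda$ is the Haar measure and $\Z\alpha$ is dense in $Z$. Logarithms are natural.

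\begin{lem}\label{lem:entropy}
For a finite partition $\mathcal P$ and $\gamma>0$ there is $q\in\N$ such that
$$H\Big(\bigvee_{k=0}^{n-1}T^{-kq}\mathcal P\,\Big|\,\Pi\Big)\ge n\big(H(\mathcal P|\Pi)-\gamma\big)\quad\text{for all } n\in\N.$$
\end{lem}

\begin{proof}
We have $h(T^q,\mathcal P)=H(\mathcal P|\bigvee_{k\ge1}T^{-kq}\mathcal P)\ge H(\mathcal P|\bigvee_{j\ge q}T^{-j}\mathcal P)$. The tail algebra of $\mathcal P$ lies in $\Pi$, so for large $q$ this is at least $H(\mathcal P|\Pi)-\gamma$. Since $\Pi$ has zero entropy for $T^q$, the number $h(T^q,\mathcal P)$ equals $h(T^q,\mathcal P|\Pi)=\inf_n\frac1nH(\bigvee_{k=0}^{n-1}T^{-kq}\mathcal P|\Pi)$.
\end{proof}

\subsection{Three tools}
The spaces $\R^n$ and $\CC^n$ carry the Euclidean norm $|\cdot|$.
\begin{itemize}
\item {\it Marton's inequality} \cite{Mar86}. A random vector $u\in\{0,1\}^n$ can be coupled with a vector $u'$ having independent coordinates and the same one-dimensional marginals so that
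$$\E\sum_k|u_k-u_k'|\le\Big(\frac n2\Big(\sum_kH(u_k)-H(u)\Big)\Big)^{1/2}.$$
\item {\it Gaussian concentration} \cite{Led01}. If $g$ is a standard Gaussian vector and $D$ is $1$-Lipschitz, then $\PP(D(g)>\E D(g)+t)\le e^{-t^2/2}$ for $t>0$.
\item {\it Dold's theorem} \cite{Dol83}. For a non-trivial finite group $G$, there is no continuous equivariant map from an $r$-connected free $G$-space to the sphere $S^r$ with a free orthogonal $G$-action.
\end{itemize}

\section{Dynamic properties on the space of probability measures}

We first express the two properties we are interested in by return times. For $\mu\in M(X)$, an open set $U\subset X$ and $\ep>0$ let
$$N_\ep(\mu,U)=\{n\in\Z:\ \mu(T^{-n}U)>1-\ep\}.$$
Part (2) below is a version for $M(X)$ of the usual return time criteria for disjointness, compare \cite{HY05, HSY20}.

\begin{prop}\label{prop:crit}
Let $(X,T)$ be transitive and $(Y,S)$ be minimal.
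\begin{enumerate}
\item $M(X)$ has dense minimal points if and only if for every non-empty open $U\subset X$ and $\ep>0$ there is $\mu$ such that $N_\ep(\mu,U)$ is syndetic.
\item $M(X)\perp Y$ if and only if for all non-empty open $U\subset X$, $V\subset Y$ and $\ep>0$ there is $\mu$ such that $N_\ep(\mu,U)\cap N(y,V)\ne\emptyset$ for every $y\in Y$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $[U,\ep]=\{\mu:\mu(U)>1-\ep\}$ is non-empty and open, and $N_\ep(\mu,U)=N(\mu,[U,\ep])$. This gives the necessity in (1). If the condition in (2) fails for $U,V,\ep$, then the pairs $(\mu,y)$ whose orbits avoid $[U,\ep]\times V$ form a proper closed invariant set which projects onto $M(X)$, and onto $Y$ by minimality. So that condition is necessary as well.

Conversely, let $\mathcal U\subset M(X)$ be non-empty and open. It contains an average of finitely many point measures. Hence there are non-empty open $U_1,\dots,U_k$ and $\ep>0$ such that $\frac1k\sum\mu_i\in\mathcal U$ whenever $\mu_i\in[U_i,\ep]$. By transitivity $U=\bigcap_iT^{-s_i}U_i$ is non-empty for some integers $s_i$. For any $\mu$, the measure $\hat\mu=\frac1k\sum_iT^{s_i}\mu$ satisfies $N(\hat\mu,\mathcal U)\supset N_\ep(\mu,U)$.

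If $\mu$ is as in (1), then every minimal subset of the orbit closure of $\hat\mu$ meets $\overline{\mathcal U}$. If $\mu$ is as in (2), then a closed invariant subset of $M(X)\times Y$ projecting onto $M(X)$ contains some $(\hat\mu,y)$, and so it meets $\mathcal U\times V$. As $\mathcal U$ and $V$ are arbitrary, both conditions are sufficient.
\end{proof}

\begin{lem}\label{lem:self}
If $(X,T)$ is minimal and $M(X)\perp X$, then $M(X)$ is disjoint from all minimal systems.
\end{lem}

\begin{proof}
For integers $s_1,\dots,s_k$, the set $\{\frac1k\sum_i\delta_{T^{s_i}x}:x\in X\}$ is a factor of $X$. Hence it is minimal and disjoint from $M(X)$. These countably many sets have dense union in $M(X)$, so \cite[Theorem A]{HSXY} applies.
\end{proof}

\section{Disjointness}

\subsection{Almost $K$-systems}
For an ergodic measure $m$ and a Borel set $U$, let $U^\Pi=\{\E(1_U|\Pi)>0\}$. Modulo null sets this is the smallest set in $\Pi$ containing $U$.

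\begin{de}\label{de:K}
A weakly mixing t.d.s. $(X,T)$ is an {\it almost $K$-system} if for every non-empty open $U$ and $\ep>0$ there are an ergodic measure $m$ and a set $A$ in its Kronecker algebra such that
\begin{equation}\label{eq:K}
m(A\setminus U^\Pi)<\ep\, m(A).
\end{equation}
\end{de}

\begin{ex}\label{ex:K}
(1) Almost HY-systems are almost $K$-systems. Indeed, let $\mu$ be ergodic for $T^k$ with $\mu(U)>1-\ep$. Then $m=\frac1k\sum_{i=0}^{k-1}T^i\mu$ is ergodic and $\mu$ is the normalized restriction of $m$ to a $T^k$-invariant set $A$. Now \eqref{eq:K} follows from $U\subset U^\Pi$.

(2) A weakly mixing system having an ergodic measure with full support and $\Pi=\mathcal K$ is an almost $K$-system: take $A=U^\Pi$.

(3) In particular, a system having a $K$-measure with full support is an almost $K$-system. Weak mixing is automatic in this case.
\end{ex}

\subsection{Equalizing errors}
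Let $b\in\N$ and let $L$ be an odd prime. We regard $\R^{bL}$ as the space of $bL$-periodic sequences, and let $\sigma$ be the shift by one block of length $b$, that is, $(\sigma\xi)_k=\xi_{k+b}$. Let $g$ be a standard Gaussian vector in $\R^{bL}$.

The proof of the next lemma combines two classical ideas: the use of a $\Z/L\Z$-symmetry to make $L$ quantities equal, as in \cite{BSS81}, and the random subspace argument of Milman \cite{Mil71}. It is essential that $b_0$ does not depend on $L$.

\begin{lem}\label{lem:BU}
For every $\eta>0$ there is $b_0(\eta)$ with the following property. If $b\ge b_0(\eta)$, $L$ is an odd prime, $e:\R^{bL}\to\R$ is continuous and $D:\R^{bL}\to\R$ is $1$-Lipschitz, then there is $\xi\in\R^{bL}$ such that
$$e(\xi)=e(\sigma\xi)=\dots=e(\sigma^{L-1}\xi)\quad\text{and}\quad D(\xi)\le\E D(g)+\eta\sqrt{bL}.$$
\end{lem}

\begin{proof}
Fix an integer $d\ge2$ with $13/d\le\eta^2/4$, and a finite $d^{-1/2}$-dense subset $\Lambda$ of the unit sphere of $\CC^d$. Put $L'=(L-1)/2$ and $s=\lfloor L/(2d)\rfloor<L'$. By the Fourier transform on $\Z/L\Z$ we identify $\R^{bL}$ isometrically with $\R^b\oplus(\CC^b)^{L'}$, so that $\sigma$ is the identity on $\R^b$ and the multiplication by $\zeta^k$ on the $k$-th copy of $\CC^b$, where $\zeta=\exp(2\pi i/L)$. Let $\sigma$ act on $(\CC^d)^{L'}$ by $(p_k)\mapsto(\zeta^kp_k)$.

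Take a random vector $g_0\in\R^b$ and random complex $b\times d$ matrices $G_1,\dots,G_{L'}$, all real coordinates being independent standard Gaussians. The map
$$\Gamma:(\CC^d)^{L'}\to\R^{bL},\qquad \Gamma p=(g_0,G_1p_1,\dots,G_{L'}p_{L'})$$
commutes with $\sigma$. If all $p_k$ are unit vectors, then $\Gamma p$ is a standard Gaussian vector. Consider the two events
\begin{gather}
D(\Gamma p')\le\E D(g)+\tfrac\eta2\sqrt{bL}\quad\text{for all }p'\in\Lambda^{L'},\label{eq:net}\\
\sum_k\big(\|G_k\|^2-3b\big)_+\le bL/d,\label{eq:norm}
\end{gather}
where $\|\cdot\|$ is the operator norm. By Gaussian concentration, \eqref{eq:net} fails with probability at most $(|\Lambda|\exp(-\eta^2b/8))^L$. By the law of large numbers, $G_k^*G_k/b\to2I$ in mean as $b\to\infty$, so $\E(\|G_k\|^2-3b)_+=o(b)$. Using Markov's inequality we conclude that each event fails with probability at most $1/3$ as soon as $b\ge b_0(\eta)$, whatever $L$ is. Fix $\Gamma$ for which both hold.

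Call $p$ {\it flat} if $|p_k|\le1$ for all $k$, with equality for all but at most $s$ indices. For a flat $p$ there is $p'\in\Lambda^{L'}$ with $\sum_k|p_k-p'_k|^2\le L'/d+4s\le3L/d$. As $|p_k-p_k'|\le2$, \eqref{eq:norm} gives
$$|\Gamma p-\Gamma p'|^2\le 3b\cdot 3L/d+4bL/d\le\eta^2bL/4.$$
Hence $D(\Gamma p)\le\E D(g)+\eta\sqrt{bL}$ for every flat $p$.

Let $W$ be the set of $p\in(\CC^d)^{L'}$ such that $p_k=0$ for at most $s$ indices. It is the complement of finitely many linear subspaces of real codimension $2d(s+1)>L$, so it is $(L-2)$-connected by general position. The group $\Z/L\Z$ acts freely on it. For $p\in W$ let $r(p)>0$ be the $(s+1)$-th smallest of the numbers $|p_k|$, and put $\bar p_k=p_k/\max\{|p_k|,r(p)\}$. Then $\bar p$ is flat, and $p\mapsto\bar p$ is continuous and commutes with $\sigma$.

The map $p\mapsto\big(e(\sigma^i\Gamma\bar p)\big)_{i\in\Z/L\Z}$ from $W$ to $\R^L$ is equivariant for the cyclic permutation of coordinates. Suppose that it never takes a constant vector as a value. Subtracting the mean and normalizing, we get an equivariant map from $W$ to the unit sphere $S^{L-2}$ of the vectors with sum zero. The action on this sphere is free because $L$ is prime. This contradicts Dold's theorem, so some $\xi=\Gamma\bar p$ is as required.
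\end{proof}

\begin{cor}\label{cor:BU}
Let $b\ge b_0(\eta)$, let $L$ be an odd prime, and let $\Phi=(\Phi_0,\dots,\Phi_{L-1}):\R^{bL}\to\R^L$ be $2$-Lipschitz with $\E|\Phi(g)|^2\le\eta^2bL$. Then there is $\xi$ such that
\begin{equation}\label{eq:equal}
\frac1L\sum_{j=0}^{L-1}\Phi_j(\sigma^{i-j}\xi)^2\le9\eta^2b\quad\text{for every } i\in\Z.
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:BU} to
$$e(\xi)=\frac1L\sum_{j=0}^{L-1}\Phi_j(\sigma^{-j}\xi)^2,\qquad D(\xi)=\frac12\Big(\frac1L\sum_{r=0}^{L-1}|\Phi(\sigma^r\xi)|^2\Big)^{1/2}.$$
The function $D$ is $1$-Lipschitz and $\E D(g)\le\frac\eta2\sqrt{bL}$. The $L$ equal numbers $e(\sigma^i\xi)$ have sum $4D(\xi)^2\le9\eta^2bL$.
\end{proof}

\subsection{Return times which meet all translates of a set}
The following proposition is the main step. It does not use weak mixing.

\begin{prop}\label{prop:core}
Let $U,m,A$ satisfy \eqref{eq:K} with $0<\ep<1$, and let $(Z,\alpha)$ be the Kronecker factor of $m$. There is an open neighborhood $O$ of $0$ in $Z$ such that for every $c>0$ there is $q\in\N$ with the following property.

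If $b$ is large enough, $v\subset[0,b)$ has at least $cb$ elements, and $\ell\in\N$, then there is $\mu\in M(X)$ such that $N_{2\ep}(\mu,U)$ meets $q(k+v)$ for every $k\in[0,\ell)$ with $q(k+v)\alpha\subset O$.
\end{prop}

\begin{proof}
{\it Step 1. Choice of constants.} Choose $\delta\in(0,1)$ such that $B=\{\E(1_U|\Pi)>\delta\}$ satisfies $m(A\setminus B)<\ep\,m(A)$. Write $A=\pi^{-1}Z_0$ and $A_z=\pi^{-1}(Z_0+z)$. Then $m(A_z)=m(A)$ and $TA_z=A_{z+\alpha}$. Translation is continuous in $L^1(\lambda)$, so there is an open neighborhood $O$ of $0$ with
\begin{equation}\label{eq:O}
m(A_z\setminus B)<\ep\,m(A)\quad\text{for }z\in O+O.
\end{equation}
For a standard Gaussian variable $g_0$, define $\theta$ by $\PP(g_0>\theta)=\delta$, and put
$$\tau(t)=\min\{1,(t-\theta)_+\},\qquad\beta=\E\,\tau(g_0-1)\in(0,1).$$
We apply $\tau$ to vectors coordinatewise. Given $c$, choose $\eta>0$ with
\begin{equation}\label{eq:eta}
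144\,\eta^2<\beta^2c\,\ep^2\lambda(O).
\end{equation}
Take $q$ from Lemma \ref{lem:entropy} for $\mathcal P=\{U,X\setminus U\}$ and $\gamma=(\eta^2m(A)/2)^2$. Assume that $b\ge b_0(\eta)$ and $b\exp(-\beta^2cb/2)\le\eta^2/2$. Given $v$ and $\ell$, take a prime $L=2L'+1$ with $L'\ge\ell$, and put $n=bL$.

\medskip

{\it Step 2. A random pattern can be followed on average.} For $z\in Z$ let
$$I_z=\{k\in[0,n):z+kq\alpha\in O+O\},$$
and let $C_z$ be the set of $t\in\R^n$ for which there is $\nu\in M(X)$ with
\begin{equation}\label{eq:C}
t_k\le\nu(T^{-kq}U)+\ep\quad\text{for all }k\in I_z.
\end{equation}
The vectors $(\nu(T^{-kq}U))_{0\le k<n}$ form the convex hull of a subset of $\{0,1\}^n$, so $C_z$ is closed and convex. We claim that
\begin{equation}\label{eq:dist}
\E\operatorname{dist}(\tau(g),C_z)^2\le\eta^2n/2\quad\text{for every }z\in Z.
\end{equation}

Let $x$ have law $m$, let $\omega$ be its image in the Pinsker factor, and put $u_k=1_U(T^{kq}x)$. Apply Marton's inequality conditionally on $\omega$, and then Jensen's inequality and Lemma \ref{lem:entropy}. On an enlarged probability space we obtain $u'\in\{0,1\}^n$ with
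$$\sum_k\PP(u_k\ne u_k')\le n\sqrt\gamma,$$
such that, given $\omega$, the $u'_k$ are independent and $\PP(u_k'=1|\omega)=\E(1_U|\Pi)(T^{kq}x)$. Define $\theta_k(\omega)\in[-\infty,\infty]$ so that a standard Gaussian variable exceeds it with this probability. Given $x$ and $u'$, sample $g$ from the standard Gaussian law conditioned on the event that, for all $k$, $g_k>\theta_k(\omega)$ iff $u'_k=1$. Then $g$ is a standard Gaussian vector independent of $\omega$. Moreover, if $g_k>\theta$ and $T^{kq}x\in B$, then $u_k'=1$.

Let $\nu_g$ be the conditional law of $x$, and $r_k(g)$ the conditional probability that $u_k\neq u_k'$, both given $g$ and the event $x\in A_z$. The sets $A_z$ and $B$ belong to $\Pi$. So the corresponding conditional probability that $T^{kq}x\notin B$ equals $m(A_{z+kq\alpha}\setminus B)/m(A)$, which is less than $\ep$ for $k\in I_z$ by \eqref{eq:O}. Since $\tau(g_k)=0$ unless $g_k>\theta$, it follows that
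$$\tau(g_k)\le\nu_g(T^{-kq}U)+\ep+r_k(g)\quad\text{for }k\in I_z.$$
Thus $\tau(g)-r(g)\in C_z$. Finally $\E|r(g)|^2\le\E\sum_kr_k(g)\le n\sqrt\gamma/m(A)=\eta^2n/2$, which proves \eqref{eq:dist}.

\medskip

{\it Step 3. A pattern with a small error in every block.} For $\xi\in\R^n$ let $w_z(\xi)$ be $\tau(\xi)$ minus its nearest point in $C_z$. As $C_z$ is convex, $w_z$ is $1$-Lipschitz. It depends on $z$ only through $I_z$, which takes finitely many values, each on a Borel set. Put $Q_j=[jb,(j+1)b)$, and define
\begin{align*}
h_k(\xi)&=|v|^{-1/2}\Big(\frac{\beta|v|}2-\sum_{a\in v}\tau(\xi_{k+a}-1)\Big)_+,\\
\Phi_j(\xi)&=\Big(\int_Z\sum_{k\in Q_j}w_z(\xi)_k^2\,d\lambda(z)+\max_{k\in Q_j}h_k(\xi)^2\Big)^{1/2},\qquad 0\le j<L.
\end{align*}
For $k\in Q_j$, $h_k$ is a $1$-Lipschitz function of the coordinates in $Q_j\cup Q_{j+1}$. Therefore $|\Phi(\xi)-\Phi(\xi')|^2\le3|\xi-\xi'|^2$. We have $h_k^2\le b$, and $\PP(h_k(g)>0)\le\exp(-\beta^2cb/2)$ by Hoeffding's inequality. Together with \eqref{eq:dist} this gives
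$$\E|\Phi(g)|^2\le\eta^2n/2+nb\exp(-\beta^2cb/2)\le\eta^2n.$$
By Corollary \ref{cor:BU} we can fix $\xi$ satisfying \eqref{eq:equal}.

Since $h_k(\sigma^{i-j}\xi)=h_{k+(i-j)b}(\xi)$, \eqref{eq:equal} implies $h_k(\xi)\le3\eta\sqrt b$ for all $k$. So by \eqref{eq:eta}
$$\sum_{a\in v}\tau(\xi_{k+a}-1)\ge\frac{\beta|v|}2-\frac{3\eta|v|}{\sqrt c}\ge\frac{\beta cb}4 .$$
As $\tau(t-1)>0$ implies $\tau(t)=1$, we get
\begin{equation}\label{eq:many}
|\{a\in v:\tau(\xi_{k+a})=1\}|\ge\beta cb/4\quad\text{for every }k.
\end{equation}

\medskip

{\it Step 4. The measure.} For $0\le r\le L'$ and $z\in O$ put $z_r=z-rbq\alpha$. Let $\nu_{r,z}$ be a measure satisfying \eqref{eq:C} for the point of $C_{z_r}$ nearest to $\tau(\sigma^{-r}\xi)$, chosen to depend only on $r$ and $I_{z_r}$. If $0\le k<(L'+1)b$ and $kq\alpha\in O$, then $k+rb\in I_{z_r}$, and hence
$$\tau(\xi_k)\le(T^{rbq}\nu_{r,z})(T^{-kq}U)+\ep+|w_{z_r}(\sigma^{-r}\xi)_{k+rb}|.$$
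Average this over $r\in[0,L']$ and over $z\in O$ with the normalized Haar measure. If $\mu$ is the average of the measures $T^{rbq}\nu_{r,z}$ and $\rho_k$ is the average of the last term, then for these $k$
\begin{equation}\label{eq:mu}
\tau(\xi_k)\le\mu(T^{-kq}U)+\ep+\rho_k.
\end{equation}
For $0\le i\le L'$, Jensen's inequality, the invariance of $\lambda$ and \eqref{eq:equal} give
$$\sum_{k\in Q_i}\rho_k^2\le\frac1{(L'+1)\lambda(O)}\sum_{r=0}^{L'}\Phi_{i+r}(\sigma^{-r}\xi)^2\le\frac{18\eta^2b}{\lambda(O)}.$$

Now let $0\le k<\ell$ and $q(k+v)\alpha\subset O$. The set $k+v$ lies in two of the blocks $Q_0,\dots,Q_{L'}$. So the number of $a\in v$ with $\rho_{k+a}\ge\ep$ is at most $36\eta^2b/(\ep^2\lambda(O))$, which is less than $\beta cb/4$ by \eqref{eq:eta}. By \eqref{eq:many} there is $a\in v$ with $\tau(\xi_{k+a})=1$ and $\rho_{k+a}<\ep$. Then $q(k+a)\in N_{2\ep}(\mu,U)$ by \eqref{eq:mu}.
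\end{proof}

\subsection{The main theorem}
It remains to remove, by weak mixing, the restriction to multiples of $q$ and to the neighborhood $O$.

\begin{thm}\label{thm:main}
If $(X,T)$ is an almost $K$-system, then $(M(X),T_M)$ is a weakly mixing $M$-system and is disjoint from all minimal systems.
\end{thm}

\begin{proof}
By the results quoted in Section 2 it is enough to prove disjointness. Let $(Y,S)$ be minimal, let $U\subset X$ and $V\subset Y$ be non-empty and open, and let $0<\ep<1$. We check the condition of Proposition \ref{prop:crit}(2) with $2\ep$ in place of $\ep$.

Take $m,A$ from Definition \ref{de:K} and $O$ from Proposition \ref{prop:core}. Choose $R$ with $Y=\bigcup_{i=0}^{R-1}S^{-i}V$, and cover $Z$ by sets $Z_1,\dots,Z_s$ with $Z_i-Z_i\subset O$. Let $q$ correspond to $c=1/(2Rs)$, and let $b\ge R$ be large enough.

Fix $y_1\in Y$. The set $N(y_1,V)\cap[0,qb)$ has at least $qb/(2R)$ elements. So at least $cb$ of them are congruent modulo $q$ and have $n\alpha$ in the same $Z_i$. Write them as $n_0+qv$ with $0\in v\subset[0,b)$, and put $y_0=S^{n_0}y_1$. Then
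$$S^{qa}y_0\in V\quad\text{and}\quad qa\alpha\in O\qquad\text{for all }a\in v.$$

Let $Z'$ be the closed subgroup of $Z\times\Z/q\Z$ generated by $\alpha'=(\alpha,1)$, and let $S'(y,z')=(Sy,z'+\alpha')$ on $Y\times Z'$. Every minimal subset of $Y\times Z'$ projects onto $Y$, and its translates by $Z'$ are minimal. So $(y_0,0)$ lies in a minimal set $J$. The set
$$W=\{(y,(z,0))\in Y\times Z':\ S^{qa}y\in V\text{ and }z+qa\alpha\in O\text{ for all }a\in v\}$$
is an open neighborhood of $(y_0,0)$. Hence for some $\ell$ the open set $W'=\bigcup_{n=0}^{\ell-1}(S')^{-n}W$ contains $J$. By compactness there is a neighborhood $O'$ of $0$ in $Z'$ such that $(y,0)\in W'$ whenever $(y,z')\in J$ and $z'\in O'$.

Take $\mu$ from Proposition \ref{prop:core} for $v$ and $\ell$, and put $F=N_{2\ep}(\mu,U)\cap[0,q(\ell+b))$. If $(y,0)\in W'$, then there is $k\in[0,\ell)$ with $q(k+v)\subset N(y,V)$ and $q(k+v)\alpha\subset O$. Consequently
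\begin{equation}\label{eq:hit}
F\cap N(y,V)\ne\emptyset\quad\text{whenever }(y,z')\in J\text{ and }z'\in O'.
\end{equation}

Without changing the numbers $\mu(T^{-n}U)$, $n\in F$, we may assume that $\mu=\sum_{j=1}^pa_j\delta_{x_j}$ is finitely supported. Let $G\subset X^p$ be the non-empty open set of all $(x'_j)$ such that $T^nx_j'\in U$ whenever $n\in F$ and $T^nx_j\in U$. Choose a neighborhood $O''$ of $0$ with $O''+O''\subset O'$, and points $z'_1,\dots,z'_r$ with $Z'=\bigcup_i(z_i'+O'')$. The sets $\{t\in\Z:z_i'+t\alpha'\in O''\}$ are syndetic, while $N(G',G)$ is thick for every non-empty open $G'\subset X^p$. So we can choose $t_1,\dots,t_r$ one after another such that $z_i'+t_i\alpha'\in O''$ and some point $(x_j')\in X^p$ visits $G$ at all the times $t_i$. For $\mu'=\sum_ja_j\delta_{x'_j}$ we have
$$N_{2\ep}(\mu',U)\supset\bigcup_{i=1}^r(t_i+F).$$

Let $y\in Y$. Choose $z'$ with $(y,z')\in J$, and $i$ with $z'\in z_i'+O''$. Then $(S^{t_i}y,z'+t_i\alpha')\in J$ and $z'+t_i\alpha'\in O'$. By \eqref{eq:hit}, $t_i+F$ meets $N(y,V)$. Thus $\mu'$ is the required measure.
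\end{proof}

\section{Topological models}

A {\it model} of an ergodic system is a t.d.s. with an invariant measure of full support which is isomorphic to the given system.

\subsection{$K$-measures and mixing measures}
Let $(Z,T,m)$ be an infinite strictly ergodic system. Since $m$ has no atoms, there is a closed nowhere dense set $C\subset Z$ with $0<m(C)<1/2$. Let $X_C\subset\{0,1\}^\Z$ be the support of the law of the process $(1_C(T^nz))_{n\in\Z}$, with the shift map, and let $[1]=\{x\in X_C:x_0=1\}$.

\begin{lem}\label{lem:XC}
\begin{enumerate}
\item For any $z_1,\dots,z_k\in Z$ the set $\bigcap_iN(z_i,Z\setminus C)$ is thick.
\item The zero sequence is the only minimal point of $X_C$.
\item For each $\nu\in M(X_C)$ there is $\mu\in M(Z)$ with $\mu(T^{-n}C)\ge3/4$ for all $n\in N_{1/4}(\nu,[1])$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $R$ the open set $\bigcap_{j=0}^{R-1}T^{-j}(Z\setminus C)$ is non-empty. By minimality, $N(z,Z\setminus C)$ contains intervals of each length with bounded gaps. This property passes to finite intersections, which gives (1).

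If $x\in X_C$, then the closed sets $T^{-n}C$ with $x_n=1$ have the finite intersection property, so they have a common point $z(x)$. Now (2) follows from (1). For (3), fix a finite $F\subset N_{1/4}(\nu,[1])$. Choose one point $x$ in each cylinder over $F$ that meets $X_C$, and put the $\nu$-mass of this cylinder at $z(x)$. The resulting measure satisfies the inequality for $n\in F$. As $C$ is closed, compactness of $M(Z)$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:K}
For every model $(X,T)$ of a $K$-system, $M(X)$ is disjoint from all minimal systems. Among such models there are infinite minimal ones for which $M(X)$ has only one periodic point, and there are ones with only one minimal point for which $M(X)$ is not a $P$-system.
\end{cor}

\begin{proof}
The first statement follows from Example \ref{ex:K}(3) and Theorem \ref{thm:main}. By the Jewett--Krieger theorem a non-trivial $K$-system has a strictly ergodic model $(Z,T,m)$. If $T^k\mu=\mu$, then $\frac1k\sum_{i=0}^{k-1}T^i\mu=m$. So $\mu\ll m$, and $\mu=m$ because $m$ is ergodic for $T^k$. Thus $m$ is the only periodic point of $M(Z)$.

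The subshift $X_C$ is a model of a factor of $(Z,m)$, hence of a $K$-system. If $M(X_C)$ had dense periodic points, then by Lemma \ref{lem:XC}(3) the compact convex set of $\mu\in M(Z)$ with $\mu(T^{-n}C)\ge3/4$ for all $n\in k\Z$ would be non-empty for some $k\in\N$. It would contain a $T^k$-invariant measure, that is $m$. But $m(C)<1/2$.
\end{proof}

Recall that a weakly mixing measure $m$ has {\it minimal self-joinings} if each of its ergodic self-joinings is $m\times m$ or is carried by the graph of a power of $T$. There are mixing measures with this property \cite{Rud79}. The description of invariant measures on $M(Z)$ used in the next proof is in the spirit of Glasner \cite{Gla83}.

\begin{thm}\label{thm:mixing}
There is a subshift $X$ having a mixing measure with full support such that $(M(X),T_M)$ is an $E$-system but not an $M$-system. In particular it is not disjoint from all minimal systems.
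\end{thm}

\begin{proof}
Let $(Z,T,m)$ be a strictly ergodic model of a non-trivial mixing system with minimal self-joinings, and let $X=X_C$. Then $X$ has a mixing measure with full support, so $M(X)$ is an $E$-system. Suppose that it is an $M$-system. By Proposition \ref{prop:crit}(1) and Lemma \ref{lem:XC}(3), for some $R$ the closed invariant set
$$\Omega=\Big\{\mu\in M(Z):\ \max_{j\le n<j+R}\mu(T^{-n}C)\ge3/4\text{ for all }j\in\Z\Big\}$$
is non-empty. Let $P$ be an ergodic measure on $\Omega$, and let $\mu_c$ denote the non-atomic part of $\mu$. The mass of $\mu_c$ is $P$-a.e. equal to a constant $a$, and $\int\mu_c\,dP=am$ by unique ergodicity. The invariant measure $\int\mu_c\times\mu_c\,dP$ has both marginals equal to $a^2m$ and vanishes on the graph of every power of $T$. Hence it equals $a^2(m\times m)$. So $\int f\,d\mu_c$ has variance zero for each continuous $f$, and $\mu_c=am$ for $P$-a.e. $\mu$.

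Fix such a $\mu\in\Omega$, and choose $z_1,\dots,z_k$ so that the other atoms of $\mu$ have total mass less than $1/4$. By Lemma \ref{lem:XC}(1) there are $R$ consecutive times $n$ at which no $T^nz_i$ lies in $C$. At these times $\mu(T^{-n}C)<1/4+m(C)<3/4$, a contradiction.
\end{proof}

\subsection{Strictly ergodic models}
The system in Theorem \ref{thm:mixing} is far from minimal, and the strictly ergodic models of the same measure behave in the opposite way. An ergodic system $Y$ has the {\it joining primeness property} $\mathrm{JP}(d)$ of Lema\'nczyk, Parreau and Roy \cite{LPR11} if the following holds. Every ergodic joining of $Y$ with a product of weakly mixing systems $(X_i,m_i)$, $1\le i\le k$, is, for some set $I$ of at most $d$ indices, the product of its marginal on $Y\times\prod_{i\in I}X_i$ with $\prod_{i\notin I}m_i$. Weakly mixing simple systems have $\mathrm{JP}(1)$ \cite{LPR11}. This includes the systems with minimal self-joinings, such as Chac\'on's \cite{JRS80}.

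\begin{thm}\label{thm:JP}
If $(X,T,m)$ is strictly ergodic and $m$ is weakly mixing and has $\mathrm{JP}(d)$ for some $d$, then $M(X)$ is disjoint from all minimal systems.
\end{thm}

\begin{proof}
Let $U,V\subset X$ be non-empty and open, $\ep>0$ and $k>d/\ep$. Take a generic point $(x_1,\dots,x_k)$ of the ergodic measure $m^k$, and put $\mu=\frac1k\sum_i\delta_{x_i}$. For any $y\in X$, the orbit closure of $(y,x_1,\dots,x_k)$ carries a joining of $m$ and $m^k$, hence an ergodic one. Let $I$ be the corresponding set of indices. The open set of all $(y',x'_1,\dots,x_k')$ with $y'\in V$ and $x_i'\in U$ for $i\notin I$ has positive measure for this joining, so the orbit enters it. Thus $N_\ep(\mu,U)$ meets $N(y,V)$. Now apply Proposition \ref{prop:crit}(2) and Lemma \ref{lem:self}.
\end{proof}

Finally we show that every non-atomic ergodic system has a good strictly ergodic model. Let $(Z,T,m)$ be a topologically mixing strictly ergodic Cantor system. For a continuous map $\varphi$ from $Z$ to a finite alphabet, let $X_\varphi$ be the subshift of the sequences $(\varphi(T^nz))_{n\in\Z}$. It is topologically mixing and strictly ergodic. We identify a word with the cylinder of the sequences in which it begins at time $0$, and denote the shift also by $T$.

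\begin{lem}\label{lem:insert}
Let $U,V$ be words of $X_\varphi$, let $k,\ell\in\N$ and $\gamma>0$. There is a continuous $\psi$ with $m(\psi\ne\varphi)<\gamma$ such that $X_\psi$ has the same words of length $\ell$ as $X_\varphi$ and has the following property.
\begin{itemize}
\item[$(*)$] There are a finite set $F\subset\Z$ which meets $N(y,V)$ for every point $y$, and points $x_1,\dots,x_k$ such that for each $n\in F$ at most one $T^nx_i$ lies outside $U$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Sigma$ be the subshift of finite type defined by the words of length $\ell$ of $X_\varphi$. It is mixing, so there is $\kappa$ such that pieces of points of $\Sigma$ can be joined across gaps of length $\kappa$, by a rule depending on finitely many neighboring symbols. Any word $w$ of $\Sigma$ can be {\it inserted} as follows. Take a non-empty clopen subset of $Z$ with very long return times, and at each visit to it overwrite the sequence by $w$ and two joining words. This gives a new continuous map, which differs from the old one on a set of arbitrarily small measure. Its subshift lies in $\Sigma$ and contains $w$ with bounded gaps. It still has all the words of length $\ell$, since the untouched pieces are long.

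Let $x\in\Sigma\cap U$ be periodic with period $p$. Let $w$ be a word of $\Sigma$ in which $V$ occurs at positions from all residue classes modulo $p$. Insert $w$. For a large $R$, let $x'_i\in\Sigma$ ($1\le i\le k$) be obtained from $x$ by writing $w$, with joining words, in the middle of each interval $[jR,(j+1)R)$ with $j\equiv i\pmod k$. For $n\in p\Z$, at most one $T^nx_i'$ lies outside $U$. Choose $H$ such that $w$ occurs in every interval of length $H$ of each $x'_i$ and of each point of the current subshift. Put $H'=2H+\kappa$.

Now join the words $x_i'[0,H'+|U|)$, $1\le i\le k$, across gaps of length $\kappa$, and insert the result. Let $\psi$ be the map obtained. Each point of $X_\psi$ consists of pieces of length at least $H'$, separated by gaps of length $\kappa$, and inside these pieces $w$ occurs in every interval of length $H$. Hence $w$ occurs in every interval of length $H'$, and $(*)$ holds with $F=p\Z\cap[0,H')$.
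\end{proof}

\begin{thm}\label{thm:model}
Every invertible ergodic system on a non-atomic standard probability space has a strictly ergodic weakly mixing model $(X,T)$ such that $M(X)$ is disjoint from all minimal systems.
\end{thm}

\begin{proof}
By Lehrer's theorem \cite{Leh87} the system has a topologically mixing strictly ergodic Cantor model $(Z,T,m)$. List the clopen subsets of $Z$ as $C_1,C_2,\dots$, each infinitely often. We construct continuous maps $\varphi_t:Z\to\{0,1\}^t$ and integers $\ell_1<\ell_2<\cdots$, starting with $\varphi_1=1_{C_1}$ and $\ell_1=1$. We view the points of $X_{\varphi_t}$ as arrays with $t$ rows.

Given $\varphi_t$ and $\ell_t$, let $\mathcal W_t$ be the set of words of length $t$ of $X_{\varphi_t}$. Property $(*)$ persists as long as the words of some large length are kept. So finitely many applications of Lemma \ref{lem:insert} give $\psi$ with $m(\psi\ne\varphi_t)<2^{-t}$ such that $X_\psi$ has the same words of length $\ell_t$ as $X_{\varphi_t}$, and satisfies $(*)$ with $k=t$ for all $U,V\in\mathcal W_t$. Put $\varphi_{t+1}=(\psi,1_{C_{t+1}})$. Choose $\ell_{t+1}$ so large that the following hold in every subshift having the same words of length $\ell_{t+1}$ as $X_\psi$:
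\begin{itemize}
\item $(*)$ holds with $k=t$ for all $U,V\in\mathcal W_t$;
\item $N(U,V)\cap N(U',V')\ne\emptyset$ for all $U,V,U',V'\in\mathcal W_t$;
\item each word in $\mathcal W_t$ occurs in all words of length $\ell_{t+1}$, with frequencies differing from one another by less than $1/t$.
\end{itemize}

Let $X\subset(\{0,1\}^\N)^\Z$ consist of the arrays such that, for each $t$, all words of length $\ell_t$ in the first $t$ rows occur in $X_{\varphi_t}$. By compactness every word of length $\ell_t$ of $X_{\varphi_t}$ does occur in $X$. The three conditions show that $X$ is strictly ergodic and weakly mixing, and that $M(X)\perp X$ by Proposition \ref{prop:crit}(2). So Lemma \ref{lem:self} applies.

By the Borel--Cantelli lemma, $\varphi_t$ converges a.e., coordinatewise, to a map $\varphi$, and $z\mapsto(\varphi(T^nz))_n$ is a measurable equivariant map into $X$. The $t$-th coordinate of $\varphi$ differs from $1_{C_t}$ on a set of measure at most $2^{1-t}$. As each clopen set is listed infinitely often, $\varphi$ generates the Borel algebra modulo $m$. Hence $X$ is a model of $(Z,T,m)$.
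\end{proof}

For the induced systems we have the implications
$$P\text{-system}\ \Rightarrow\ \text{transitive and disjoint from all minimal systems}\ \Rightarrow\ M\text{-system}\ \Rightarrow\ E\text{-system}.$$
By Corollary \ref{cor:K} and Theorem \ref{thm:mixing}, the first and the last cannot be reversed. The middle one remains open.

\begin{ques}\label{ques}
If $(M(X),T_M)$ is an $M$-system, is it disjoint from all minimal systems? In particular, is this so for every minimal weakly mixing $(X,T)$?
\end{ques}

\end{document}
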